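\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\crit}{crit}
\newcommand{\MM}{\mathrm{MM}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SSS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\title{Two models of Martin's Maximum that disagree at $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

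\begin{abstract}
For each finite $m\geq 3$ we construct models $W_1\subseteq W_2$ of Martin's Maximum, with the same reals and the same cardinals up to $\aleph_{\omega_m+1}$, such that some countable subset of $\aleph_\omega$ in $W_2$ is not covered by any set in $W_1$ of size less than $\aleph_\omega$. Thus the local form of the Caicedo--Veli\v{c}kovi\'c conjecture fails at the first cardinal where it could.
\end{abstract}
\maketitle

\section{Introduction}

Gitik and Golshani \cite{GG} consider two models of $ZFC$ with the same cardinals and reals, and ask when a few Cohen reals over the larger one yield many over the smaller one. Their answers rest on infinite sets of ordinals in the larger model which have no infinite subset in the smaller model. They show that such a set is countable if it is contained in $\aleph_\omega$ \cite[Theorem 4.1]{GG}. The question underneath is how far agreement about cardinals and reals forces agreement about countable sets. The strongest answer that has been proposed is a conjecture of Caicedo and Veli\v{c}kovi\'c (see \cite{Vi, GT}): if $W_1\subseteq W_2$ are models of Martin's Maximum ($\MM$) with the same cardinals, then they have the same $\omega_1$-sequences of ordinals. For such a pair there would be no set of the above kind at all.

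Below $\aleph_\omega$ the conjecture is true, and it is true locally. If the two models have the same $\omega_2$, then they have the same subsets of $\omega_1$ (\cite{Ve}; see also \cite{CV}). So if they have the same cardinals up to $\aleph_n$, $n\geq 2$, then they have the same $\omega_1$-sequences from $\aleph_n$. Viale \cite{Vi} studied the least $\kappa$ at which the conjecture might fail. He showed that $\kappa$ must be close to a J\'onsson cardinal in the smaller model, and that the larger model cannot be a $\kappa^+$-$c.c.$ extension of the smaller one. This excludes the usual Prikry type forcings. At a very large $\kappa$, a local failure can be read off from a rank-into-rank embedding, by Zapletal's argument \cite{Za} (compare \cite[Section 2]{GT}). That leaves $\aleph_\omega$, the first case.

We show that the local statement fails at $\aleph_\omega$. From a supercompact cardinal with a huge cardinal above it, and for any finite $m\geq 3$, we build models $W_1\subseteq W_2$ of $\MM$ with the same reals, such that some infinite subset of $\aleph_\omega$ in $W_2$ has finite intersection with every set in $W_1$ of size less than $\aleph_\omega$. The model $W_1$ computes the successor of every cardinal $\nu$ of $W_2$ correctly, except possibly when $\nu=\rho^+$ for a singular $\rho$ with $\aleph_m\leq\cf(\rho)<\aleph_\omega$ (Theorem \ref{main}). In particular the cardinals agree up to $\aleph_{\omega_m+1}$.

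This does not settle the conjecture itself, because some of the exceptions really occur (Remark \ref{limits}). It shows that a proof of the conjecture, even for countable subsets of $\aleph_\omega$, has to use the double successors of singular cardinals of uncountable cofinality.

The smaller model comes from an iteration of generic ultrapowers of length $\omega$. Each ultrapower has one cardinal too many, and the next one moves that cardinal onto a true cardinal. Section 2 carries this out from abstract hypotheses. Section 3 forces the hypotheses above a supercompact cardinal, by methods from the theory of saturated ideals. Section 4 adds $\MM$.

\section{Shifting $\omega$ many successive cardinals: a general result}

\begin{theorem}\label{general}
Let $\mu$ be regular and uncountable. Put $\kappa_{-1}=\mu$, $\kappa_n=\mu^{+n+1}$ for $n<\omega$, and $\lambda=\mu^{+\omega}$. Assume that $\theta^{\kappa_n}=\theta$ whenever $n<\omega$ and $\theta>\kappa_n$ is regular. Suppose that for each $n<\omega$ there is a poset $\R_n$ of size at most $\kappa_{n+1}$ such that:
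\begin{enumerate}
\item[$(a)$] $\R_n$ is $\kappa_{n-1}$-directed closed,
\item[$(b)$] the full support product of $\kappa_{n-1}$ copies of $\R_n$ is $\kappa_{n+1}$-$c.c.$,
\item[$(c)$] if $H$ is $\R_n$-generic, then in $V[H]$ there is an elementary embedding $i:V\to N$, with $N$ transitive, such that $\crit(i)=\kappa_n$, $i(\kappa_n)=\kappa_{n+1}$, $N$ is closed under ${<}\kappa_{n+1}$-sequences in $V[H]$, and
\[N=\{i(f)(a): f\in V,\ \dom(f)=\kappa_n,\ a<\kappa_{n+1}\}.\]
\end{enumerate}
Then there is a $\mu$-directed closed poset $\T$ with the following property. If $K$ is $\T$-generic, then in $V[K]$ there is an elementary embedding $J:V\to M$, with $M$ transitive and $\crit(J)=\kappa_0$, such that:
\begin{enumerate}
\item in both $M$ and $V[K]$, the cardinals in $[\mu,\lambda)$ are $\mu,\kappa_1,\kappa_2,\dots$,
\item for each $n$, every function from $\mu$ to $\kappa_n$ in $V[K]$ belongs to $M$,
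\item if $\nu\geq\lambda$ is a cardinal of $V[K]$, then $(\nu^+)^M=(\nu^+)^{V[K]}$, unless in $V[K]$ we have $\nu=\rho^+$ and $\mu\leq\cf(\rho)<\lambda$,
\item in $V[K]$ there is an increasing sequence $\langle c_n:n<\omega\rangle\in\prod_{n<\omega}\kappa_{n+1}$ which eventually dominates every member of $M\cap\prod_{n<\omega}\kappa_{n+1}$.
\end{enumerate}
\end{theorem}

\begin{remark}
The embedding in $(c)$ is an extender ultrapower, so it is determined by the set $i\rest\mathcal{P}(\kappa_n)^V$. For each $n$ we fix an $\R_n$-name for such a set. The embedding is then uniformly definable from $H$, and we call it the embedding \emph{given by} $H$.
\end{remark}

\begin{notation}\label{facts}
Posets have a largest element, and smaller conditions are stronger. The terms $\theta$-closed and $\theta$-directed closed refer to sets of size less than $\theta$. If $\dot\Q$ is an $\R$-name for a poset, then $\A(\R,\dot\Q)$ is Laver's term poset. It consists of the names for elements of $\dot\Q$, modulo forced equality, with $\sigma\leq\tau$ iff $\Vdash\sigma\leq\tau$. We use three standard facts (see \cite{Cu}).
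\begin{enumerate}
\item[(F1)] If $H\times L$ is generic for $\R\times\A(\R,\dot\Q)$, then $\{\tau^H:\tau\in L\}$ generates a $\dot\Q^H$-generic filter over $V[H]$. If $\dot\Q$ is forced to be $\theta$-directed closed, then $\A(\R,\dot\Q)$ is $\theta$-directed closed.
\item[(F2)] Let $i:V\to N$ be elementary, and suppose every element of $N$ has the form $i(f)(a)$ with $f\in V$, $|\dom(f)|\leq\kappa$ and $a\in i(\dom(f))$. If $\B$ is $\kappa^+$-closed and $L$ is $\B$-generic over $V$, then $i[L]$ generates an $i(\B)$-generic filter over $N$.
\item[(F3)] (Easton's lemma.) Let $\theta$ be regular and uncountable, let $\R$ be $\theta$-$c.c.$ and let $\B$ be $\theta$-closed. If $H\times L$ is generic for $\R\times\B$, then every ${<}\theta$-sequence of ordinals in $V[H][L]$ lies in $V[H]$.
\end{enumerate}
\end{notation}

\begin{proof}[Proof of Theorem \ref{general}]
For $n<\omega$ let $\dot\Q_n$ be an $\R_n$-name for $i(\R_{n+1})$, where $i$ is the embedding given by the generic filter. Put
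\[\A_{n+1}=\A(\R_n,\dot\Q_n),\qquad \T_n=\R_n\times\prod_{k>n}\A_k,\qquad \T=\T_0.\]
The products have full support.

\begin{lemma}\label{terms}
$\A_{n+1}$ is $\kappa_{n+1}$-directed closed and $\kappa_{n+2}$-$c.c.$, and it has size at most $\kappa_{n+2}$.
\end{lemma}
\begin{proof}
By $(a)$, $\R_{n+1}$ is $\kappa_n$-directed closed. So $i(\R_{n+1})$ is $\kappa_{n+1}$-directed closed in $N$, and by the closure of $N$ also in $V[H]$. The first assertion now follows from (F1).

By $(b)$, $\R_n$ is $\kappa_{n+1}$-$c.c.$ Hence for each $\tau\in\A_{n+1}$ we can choose a predense set $\{r^\tau_x:x<\kappa_n\}\subseteq\R_n$, functions $f^\tau_x:\kappa_n\to\R_{n+1}$ and ordinals $a^\tau_x<\kappa_{n+1}$ such that
\[r^\tau_x\Vdash\tau=i(f^\tau_x)(a^\tau_x).\]
These objects determine $\tau$, so $|\A_{n+1}|\leq\kappa_{n+2}^{\kappa_n}=\kappa_{n+2}$.

Suppose $\kappa_{n+2}$ terms are given. There are only $\kappa_{n+1}^{\kappa_n}=\kappa_{n+1}$ possibilities for $\langle r^\tau_x,a^\tau_x:x<\kappa_n\rangle$, so we may assume that this sequence is the same, say $\langle r_x,a_x:x<\kappa_n\rangle$, for all of them. By $(b)$ for $\R_{n+1}$, there are two of the terms, $\sigma\neq\tau$, such that $f^\sigma_x(y)$ and $f^\tau_x(y)$ are compatible for all $x,y<\kappa_n$. By the elementarity of $i$, each $r_x$ forces that $\sigma$ and $\tau$ are compatible. A name for a common extension is then below both in $\A_{n+1}$.
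\end{proof}

\begin{lemma}\label{cardinals}
$\T$ is $\mu$-directed closed, and every regular cardinal $\geq\kappa_1$ remains regular after forcing with $\T$. If $K$ is $\T$-generic and $H$ is its $\R_0$-part, then every $\mu$-sequence of ordinals in $V[K]$ lies in $V[H]$.
\end{lemma}
\begin{proof}
Every factor is $\mu$-directed closed. For $l<\omega$ write
\[\T=(\R_0\times\A_1\times\dots\times\A_l)\times\prod_{k>l}\A_k.\]
The second part is $\kappa_{l+1}$-closed. The first part is $\kappa_{l+1}$-$c.c.$: for $l=0$ this follows from $(b)$, and for $l>0$ it is the product of $\A_l$ with a poset of size at most $\kappa_l$. By (F3), every ${<}\kappa_{l+1}$-sequence of ordinals is added by the first part. The case $l=0$ gives the last assertion. It also follows that a regular cardinal $\geq\kappa_{l+1}$ has cofinality at least $\kappa_{l+1}$ in $V[K]$. So each $\kappa_{l+1}$ remains regular, and so does $\lambda^+$, because $\lambda$ is singular. Larger regular cardinals are preserved since $|\T|\leq\lambda^{\omega}=\lambda^+$.
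\end{proof}

The next lemma says that one step of the iteration also provides the generic filter needed for all the later steps.

\begin{lemma}\label{step}
Let $K$ be $\T_n$-generic, and let $i:V\to N$ be the embedding given by its $\R_n$-part. Then:
\begin{enumerate}
\item[$(i)$] $i(\kappa_k)=\kappa_k$ for $k\geq n+2$, and $\kappa_{n+1}<i(\kappa_{n+1})<\kappa_{n+2}$,
\item[$(ii)$] there is a filter $K'\in V[K]$, uniformly definable from $K$, which is $i(\T_{n+1})$-generic over $N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\B=\prod_{k>n+1}\A_k$, and write $K=H\times L\times L^*\subseteq\R_n\times\A_{n+1}\times\B$.

$(i)$ Let $k\geq n+2$. Every function from $\kappa_n$ to $\kappa_k$ is bounded, so $i$ is continuous at $\kappa_k$. For $\alpha<\kappa_k$, the ordinals below $i(\alpha)$ are represented by $|\alpha|^{\kappa_n}\cdot\kappa_{n+1}<\kappa_k$ pairs $(f,a)$. As $\kappa_k$ is a cardinal in $V[H]$, we get $i(\alpha)<\kappa_k$. Hence $i(\kappa_k)=\kappa_k$. The inequalities follow from $i(\kappa_n)<i(\kappa_{n+1})<i(\kappa_{n+2})$.

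$(ii)$ By (F2), $i[L^*]$ generates a filter $L'$ which is $i(\B)$-generic over $N$. Note that $N[L']\subseteq V[H][L^*]$. By (F1), $\{\tau^H:\tau\in L\}$ generates a filter $H'$ which is $i(\R_{n+1})$-generic over $V[H]$. The filter $L^*$ is $\B$-generic over $V[H][L]$, and hence over $V[H][H']$. By the product lemma, $H'$ is generic over $V[H][L^*]$, and hence over $N[L']$. So $K'=H'\times L'$ is generic over $N$ for $i(\R_{n+1})\times i(\B)=i(\T_{n+1})$.
\end{proof}

Now let $K$ be $\T$-generic. We define transitive classes $M_n$, commuting elementary embeddings $j_{k,n}:M_k\to M_n$, and filters $K_n$ which are $j_{0,n}(\T_n)$-generic over $M_n$. Let $M_0=V$ and $K_0=K$. Given $M_n$ and $K_n$, apply Lemma \ref{step} in $M_n$, to the images under $j_{0,n}$ of all the objects fixed so far. Let $j_{n,n+1}:M_n\to M_{n+1}$ be the resulting embedding and let $K_{n+1}$ be the resulting filter. Thus
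\[V[K]=M_0[K_0]\supseteq M_1[K_1]\supseteq M_2[K_2]\supseteq\cdots,\]
and the whole construction from stage $n$ on is definable in $M_n[K_n]$.

\begin{lemma}
The direct limit of the models $M_n$ is well-founded.
\end{lemma}
\begin{proof}
We adapt Gaifman's argument for iterated ultrapowers (see \cite[Chapter 19]{Je}). The construction can be started at any index $n$, from $V$ and a $\T_n$-generic filter. Call an ordinal $\alpha$ \emph{bad} if, for some $n$, some condition in $\T_n$ forces that the direct limit of the construction started at $n$ is ill-founded below the image of $\alpha$. This is a first-order property of $\alpha$ and the fixed objects. It is enough to show that there is no bad ordinal.

Suppose $\alpha$ is the least one. Take $n$ and a $\T_n$-generic filter witnessing that it is bad. For $l\geq n$ let $M'_l$, $K'_l$ and $j'_l:V\to M'_l$ be the resulting models, filters and embeddings. Take an infinite descending sequence of ordinals of the direct limit below the image of $\alpha$. Its first term is the image of some $\beta<j'_l(\alpha)$, for some $l$. So the direct limit is ill-founded below the image of $\beta$.

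This direct limit is also the limit of the construction started at $l$ from $M'_l$ and $K'_l$. The predecessors of the image of $\beta$ form a linearly ordered set in $M'_l[K'_l]$, and by absoluteness this set is ill-founded there. So $M'_l$ satisfies that $\beta$ is bad, with respect to the images of the fixed objects. But by elementarity the least such ordinal is $j'_l(\alpha)>\beta$, a contradiction.
\end{proof}

Let $M$ be the transitive collapse of the direct limit, with limit maps $j_{n,\omega}:M_n\to M$. Put
\[J=j_{0,\omega},\qquad c_n=j_{0,n}(\kappa_n)=\crit(j_{n,n+1}).\]

\begin{lemma}\label{values}
\begin{enumerate}
\item[$(i)$] $c_0=\kappa_0$, and $c_n<\kappa_{n+1}<c_{n+1}$ for all $n$.
\item[$(ii)$] $\crit(j_{n,\omega})=c_n$ and $j_{n,\omega}(c_n)=J(\kappa_n)=\kappa_{n+1}$.
\item[$(iii)$] Every element of $M$ has the form $J(f)(a)$, where $f\in V$ and, for some $n$, $\dom(f)=\kappa_n$ and $a<\kappa_{n+1}$.
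\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $n$, using Lemma \ref{step}$(i)$ in $M_n$, we have $j_{0,n}(\kappa_k)=\kappa_k$ for all $k>n$. It follows that $j_{n,n+1}(c_n)=j_{0,n}(\kappa_{n+1})=\kappa_{n+1}$, and that $c_{n+1}=j_{n,n+1}(\kappa_{n+1})$ lies strictly between $\kappa_{n+1}$ and $\kappa_{n+2}$. This proves $(i)$. Since the critical points increase and $\kappa_{n+1}<c_{n+1}$, it also proves $(ii)$.

For $(iii)$ we show by induction that every element of $M_{n+1}$ is $j_{0,n+1}(f)(a)$ for some $f\in V$ with domain $\kappa_n$ and some $a<\kappa_{n+1}$. This suffices, as $j_{n+1,\omega}$ fixes $a$. The case $n=0$ is $(c)$. If $n>0$, an element of $M_{n+1}$ has the form $j_{n,n+1}(g)(b)$ with $g\in M_n$ and $b<\kappa_{n+1}$. By induction $g=j_{0,n}(f)(a)$ with $a<\kappa_n<c_n$. So the element equals $j_{0,n+1}(f)(a)(b)$, and we combine $a$ and $b$ by G\"odel's pairing function.
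\end{proof}

We can now check the four conclusions.

(1) By Lemma \ref{values}$(ii)$, $J(\lambda)=\lambda$, and the cardinals of $M$ in $[\mu,\lambda)$ are $J(\mu)=\mu$ and $J(\kappa_n)=\kappa_{n+1}$ for $n<\omega$. They are cardinals in $V[K]$ by Lemma \ref{cardinals}. There are no others in $V[K]$, since $M\subseteq V[K]$.

(2) Let $x:\mu\to\kappa_n$ belong to $V[K]$. By Lemma \ref{cardinals} and $(c)$, $x\in M_1$. If $x\in M_k$, then $(c)$ applied in $M_k$ gives $x\in M_{k+1}$. So $x\in M_{n+1}$. As $\kappa_n<c_{n+1}$, we get $x=j_{n+1,\omega}(x)\in M$.

(3) Recall that $V$ and $V[K]$ have the same cardinals from $\lambda$ on. Let $\nu\geq\lambda$ be a cardinal.

Suppose first that $J[\nu]\subseteq\nu$. If $\lhd\in V$ is a well-ordering of $\nu$, then $J(\lhd)\cap(\nu\times\nu)$ is a well-ordering of $\nu$ in $M$, and $J$ embeds $\lhd$ into it. Hence $(\nu^+)^M=\nu^+$. So it suffices to prove $J[\nu]\subseteq\nu$ outside the exceptional case.

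For $\nu=\lambda$ this is clear. By Lemma \ref{values}$(iii)$, for every $\alpha\geq\lambda$ we have
\begin{equation}\tag{$*$}
|J(\alpha)|\leq\sup_{n<\omega}\big(|\alpha|^{\kappa_n}\big)^V\leq|\alpha|^+.
\end{equation}
This settles all limit cardinals $\nu>\lambda$. Let $\nu=\rho^+$.
\begin{itemize}
\item If $\cf^V(\rho)>\lambda$, then $\rho^{\kappa_n}=\rho$ in $V$ for all $n$, and $(*)$ gives $J[\nu]\subseteq\nu$.
\item If $\cf^V(\rho)<\kappa_0$, then $\rho$ is a limit cardinal at which $J$ is continuous. So $J(\rho)=\rho$, and $J(\nu)=(\rho^+)^M\leq\nu$.
\item If $\kappa_0\leq\cf^V(\rho)<\lambda$, then $\mu\leq\cf^{V[K]}(\rho)<\lambda$, because $\T$ is $\mu$-closed. This is the exceptional case.
\end{itemize}

(4) Let $f\in M\cap\prod_n\kappa_{n+1}$. For all large $n$ there is $f_n\in M_n$ with $j_{n,\omega}(f_n)=f$. For such $n$,
\[j_{n,\omega}(f_n(n))=f(n)<\kappa_{n+1}=j_{n,\omega}(c_n).\]
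So $f_n(n)<c_n=\crit(j_{n,\omega})$, and therefore $f(n)=f_n(n)<c_n$.
\end{proof}

\section{Getting the hypotheses above a supercompact cardinal}

Recall that $\kappa$ is \emph{almost huge with target} $\theta$ if there is an elementary embedding $j:V\to N$ with $\crit(j)=\kappa$, $j(\kappa)=\theta$ and ${}^{<\theta}N\subseteq N$.

\begin{theorem}\label{prepare}
Suppose that $\delta$ is supercompact, $\mu>\delta$ is regular, and $\mu<\kappa_0<\kappa_1<\cdots$, where each $\kappa_n$ is almost huge with target $\kappa_{n+1}$. Then there is a generic extension, preserving the cardinals in $[\delta,\mu]$, in which:
\begin{enumerate}
\item[$(i)$] $\delta$ is supercompact, and remains so after any $\delta$-directed closed forcing,
\item[$(ii)$] $\kappa_n=\mu^{+n+1}$ for all $n$, and the hypotheses of Theorem \ref{general} hold for $\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
The tools of this section are known. Our collapse is a variant of Shioya's Easton collapse \cite{Sh}, made universal in the spirit of Kunen \cite{Ku}. The lifting by partial master conditions is due to Magidor \cite{Ma}. Saturated ideals on all the $\aleph_n$ at once go back to Foreman \cite{Fo}, and Eskew and Hayut \cite{EH} have even obtained dense ones. We give a full proof because we need directed closure together with the chain condition $(b)$.
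\end{remark}

\begin{proof}[Proof of Theorem \ref{prepare}]
Laver's preparation \cite{La} has size $\delta$ and is $\delta$-$c.c.$, so it preserves the assumptions on $\mu$ and the $\kappa_n$. We may therefore assume that the supercompactness of $\delta$ is indestructible under $\delta$-directed closed forcing.

Let $\nu$ be regular and uncountable. Call a poset \emph{$\nu$-complete} if every nonempty directed subset of size less than $\nu$ has a greatest lower bound. For inaccessible $\gamma>\nu$, let $\C(\nu,\gamma)$ be the full support product of all the $\nu$-complete posets in $V_\gamma$. For Mahlo $\theta>\nu$, the conditions in $\E(\nu,\theta)$ are the functions $p$ such that:
\begin{enumerate}
\item $\dom(p)$ is a set of inaccessible cardinals in $(\nu,\theta)$,
\item $\dom(p)\cap\alpha$ is bounded in $\alpha$ for every inaccessible $\alpha\leq\theta$,
\item $p(\gamma)\in\C(\nu,\gamma)$ for all $\gamma\in\dom(p)$.
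\end{enumerate}
Put $p\leq q$ iff $\dom(p)\supseteq\dom(q)$ and $p(\gamma)\leq q(\gamma)$ for all $\gamma\in\dom(q)$. We write $\E(\nu,\theta)\rest\alpha$ for the set of conditions whose domain is contained in $\alpha$.

The poset $\E(\nu,\theta)$ is a subset of $V_\theta$. It is $\nu$-complete, and greatest lower bounds are computed coordinatewise. It is $\theta$-$c.c.$, being an Easton product of small posets of Mahlo length. It contains $\mathrm{Col}(\nu,\beta)$ as a factor whenever $\nu\leq\beta<\theta$, so it forces $2^\nu=\nu^+=\theta$.

We will use the following observation. If a generic filter on a $\nu$-complete poset contains a directed set $D$ of size less than $\nu$, then it contains the greatest lower bound of $D$. Indeed $D$ lies in the ground model, and by $\nu$-closure densely many conditions are either lower bounds of $D$ or incompatible with some member of $D$.

Put $\kappa_{-1}=\mu$. Let $\PP$ be the full support iteration of length $\omega$ which at stage $n$ forces with $\E(\kappa_{n-1},\kappa_n)$, as computed in the extension by the earlier stages. Let $G$ be $\PP$-generic, and let $G_n$ be the filter added at stage $n$. The stages up to and including $n$ form a $\kappa_n$-$c.c.$ poset of size $\kappa_n$, and the rest of the iteration is forced to be $\kappa_n$-closed. So in $V[G]$ we have $\kappa_n=\mu^{+n+1}=2^{\kappa_{n-1}}$ for all $n$.

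Since $\PP$ is $\mu$-directed closed, $(i)$ holds in $V[G]$. By Solovay's theorem \cite[Theorem 20.8]{Je}, the singular cardinal hypothesis holds there above $\delta$. Together with $2^{\kappa_n}=\kappa_{n+1}$, the usual induction gives $\theta^{\kappa_n}=\theta$ for every regular $\theta>\kappa_n$.

It remains to find the posets $\R_n$. Fix $n$, and write
\[\nu=\kappa_{n-1},\quad\kappa=\kappa_n,\quad\theta=\kappa_{n+1},\quad U=V[G_0]\cdots[G_{n-1}],\quad U'=U[G_n][G_{n+1}].\]
Thus $V[G]$ is a $\nu$-closed extension of $U$ and a $\theta$-closed extension of $U'$.

Work in $U$, and let $\E=\E(\nu,\kappa)$ and $\widehat\E=\E(\nu,\theta)$, so that $\E=\widehat\E\rest\kappa$. Forcing with $\E$ does not change the inaccessibles in $(\kappa,\theta)$. For such an inaccessible $\gamma$, let $\gamma^*$ be the next inaccessible, and let
\[\D_\gamma=\A(\E,\dot\C(\kappa,\gamma)).\]
This poset has size less than $\gamma^*$. It is $\nu$-complete, since the greatest lower bound of a small directed set of terms is a name for their greatest lower bound. So we can identify $\D_\gamma$ with one of the factors of $\C(\nu,\gamma^*)$.

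For $q\in\widehat\E$ let $s(q)$ be the set of inaccessible $\gamma\in(\kappa,\theta)$ with $\gamma^*\in\dom(q)$. For $\gamma\in s(q)$ let $q_\gamma$ be the $\D_\gamma$-component of $q(\gamma^*)$. A set of inaccessibles in $(\kappa,\theta)$ satisfies clause (2) above iff its image under $\gamma\mapsto\gamma^*$ does. Hence $\langle q_\gamma:\gamma\in s(q)\rangle$ gives an $\E$-name $\dot q$ for a condition in $\E(\kappa,\theta)$. Define
\[\pi:\widehat\E\to\E*\dot\E(\kappa,\theta),\qquad\pi(q)=(q\rest\kappa,\dot q).\]

\begin{lemma}
$\pi$ is a projection.
\end{lemma}
\begin{proof}
It preserves the order and the largest element. Let $(p,\dot r)\leq\pi(q)$. Let $s$ be the set of those $\gamma$ which some extension of $p$ forces into $\dom(\dot r)$. Then $s\supseteq s(q)$, and $s$ is bounded below every inaccessible $\alpha\leq\theta$, because $|\E|=\kappa$.

For $\gamma\in s\setminus s(q)$ let $q_\gamma$ denote the largest element of $\D_\gamma$. For $\gamma\in s$ let $\sigma_\gamma$ be a term which equals $\dot r(\gamma)$ if $p$ is in the generic filter and $\gamma\in\dom(\dot r)$, and equals $q_\gamma$ otherwise. Then $\sigma_\gamma\leq q_\gamma$ in $\D_\gamma$. Form $q'$ from $q$ by putting $q'\rest\kappa=p$ and $q'_\gamma=\sigma_\gamma$ for $\gamma\in s$, with all other new components trivial. Then $q'\leq q$ and $\pi(q')\leq(p,\dot r)$.
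\end{proof}

Write $\bar q=\dot q^{G_n}$. In $U'$ let $\R_n$ be the quotient poset
\[\R_n=\{q\in\widehat\E: q\rest\kappa\in G_n\text{ and }\bar q\in G_{n+1}\}.\]
It has size at most $\theta$. If $H$ is $\R_n$-generic over $U'$, then $H$ is $\widehat\E$-generic over $U$, $H\cap\E=G_n$ and $U[H]=U'[H]$. The next three lemmas verify clauses $(a)$, $(b)$ and $(c)$ of Theorem \ref{general} in $V[G]$.

\begin{lemma}
$\R_n$ is $\nu$-directed closed in $V[G]$.
\end{lemma}
\begin{proof}
Let $D\subseteq\R_n$ be nonempty, directed and of size less than $\nu$. Then $D\in U$. Let $q$ be its greatest lower bound in $\widehat\E$. Then $q\rest\kappa$ is the greatest lower bound of $\{r\rest\kappa:r\in D\}\subseteq G_n$, and $\bar q$ is the greatest lower bound of $\{\bar r:r\in D\}\subseteq G_{n+1}$. By the observation above, $q\in\R_n$.
\end{proof}

\begin{lemma}\label{chain}
In $V[G]$, the full support product of $\nu$ copies of $\R_n$ is $\theta$-$c.c.$
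\end{lemma}
\begin{proof}
Let $S$ be the set of inaccessibles of $U$ in $(\kappa,\theta)$. It is stationary in $\theta$ in $U$. It remains so in $V[G]$, which is reached by a $\theta$-$c.c.$ forcing followed by a $\theta$-closed one. Each $\alpha\in S$ is regular in $U[G_n]$, and the rest of the iteration is $\kappa$-closed. So $\alpha$ has cofinality $\kappa>\nu$ in $V[G]$.

Let $r_{\alpha,x}\in\R_n$ be given for $\alpha<\theta$ and $x<\nu$. For $\alpha\in S$, the set $\alpha\cap\bigcup_{x<\nu}\dom(r_{\alpha,x})$ is bounded in $\alpha$. By Fodor's lemma, one bound $\beta$ works on a stationary subset of $S$. In $V[G]$ there are at most $\kappa^\nu=\kappa$ sequences of length $\nu$ from $\widehat\E\rest\beta$. So $\langle r_{\alpha,x}\rest\alpha:x<\nu\rangle$ is the same for $\theta$ many $\alpha\in S$. Among these choose $\alpha<\alpha'$ with $\dom(r_{\alpha,x})\subseteq\alpha'$ for all $x$.

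For each $x$, the conditions $r_{\alpha,x}$ and $r_{\alpha',x}$ agree on their common domain, so $q=r_{\alpha,x}\cup r_{\alpha',x}$ belongs to $\widehat\E$. We have $q\rest\kappa=r_{\alpha,x}\rest\kappa\in G_n$. Also $\bar q=\bar r_{\alpha,x}\cup\bar r_{\alpha',x}$ is the greatest lower bound of two members of $G_{n+1}$, so it belongs to $G_{n+1}$. Thus $q$ is a common extension of $r_{\alpha,x}$ and $r_{\alpha',x}$ in $\R_n$.
\end{proof}

\begin{lemma}
Let $H$ be $\R_n$-generic over $V[G]$. Then in $V[G][H]$ there is an embedding of $V[G]$ as in clause $(c)$ of Theorem \ref{general}.
\end{lemma}
\begin{proof}
In $V$ let $j:V\to N$ witness that $\kappa$ is almost huge with target $\theta$. By passing to the direct limit of the derived ultrapowers (see \cite[Theorem 24.11]{Ka}), we may assume that
\begin{equation}\tag{$**$}
N=\{j(f)(j[\alpha]):\alpha<\theta,\ \dom(f)=\mathcal{P}_\kappa(\alpha)\}.
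\end{equation}
Since $\theta$ is inaccessible, it follows that $j[\theta]$ is cofinal in $j(\theta)$ and that $|j(\theta)|=\theta$.

The stages before $n$ have size less than $\kappa$. So $j$ extends to $j:U\to N_0$, where $N_0=N[G_0]\cdots[G_{n-1}]$ is closed under ${<}\theta$-sequences in $U$. In particular $j(\E)=\widehat\E$. As $j$ fixes the members of $\E$ and $G_n\subseteq H$, we can extend it further to
\[j:U[G_n]\to N_0[H].\]
Since $\widehat\E$ is $\theta$-$c.c.$, $N_0[H]$ is closed under ${<}\theta$-sequences in $U[H]$. Let $\F=\E(\theta,j(\theta))^{N_0[H]}$. This is the image under $j$ of the poset used at stage $n+1$.

\begin{claim}
In $U[H]$ there is a filter $g\supseteq j[G_{n+1}]$ which is $\F$-generic over $N_0[H]$.
\end{claim}
\begin{proof}
Work in $U[H]$, and recall that $G_{n+1}\in U[H]$. For $\alpha<\theta$, the set $\{j(p\rest\alpha):p\in G_{n+1}\}$ is directed and has size less than $\theta$. So it belongs to $N_0[H]$, and it has a greatest lower bound $m_\alpha\in\F\rest j(\alpha)$. These bounds are computed coordinatewise, so $m_\beta\rest j(\alpha)=m_\alpha$ for $\alpha<\beta$.

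In $N_0[H]$ the poset $\F$ is $j(\theta)$-$c.c.$ and has $j(\theta)$ maximal antichains. So in $U[H]$ we can list these antichains as $\langle A_\xi:\xi<\theta\rangle$. Choose an increasing sequence $\langle\alpha_\xi:\xi<\theta\rangle$ in $\theta$ with $A_\xi\subseteq\F\rest j(\alpha_\xi)$. We build a descending sequence of conditions $p_\xi\in\F\rest j(\alpha_\xi)$ such that $p_\xi\leq m_{\alpha_\xi}$ and $p_\xi$ extends a member of $A_\xi$.

At stage $\xi>0$, consider the conditions
\[p_\eta\cup\big(m_{\alpha_\xi}\rest[j(\alpha_\eta),j(\alpha_\xi))\big)\qquad(\eta<\xi).\]
By the coherence of the $m_\alpha$, they form a descending sequence below $m_{\alpha_\xi}$. This sequence belongs to $N_0[H]$, so it has a lower bound $p\in\F\rest j(\alpha_\xi)$. At stage $0$ put $p=m_{\alpha_0}$. Take a common extension of $p$ and some member of $A_\xi$, and let $p_\xi$ be its restriction to $j(\alpha_\xi)$.

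The filter $g$ generated by the $p_\xi$ is generic over $N_0[H]$. It contains every $m_\alpha$, and hence it contains $j[G_{n+1}]$.
\end{proof}

Thus $j$ extends to $j:U'\to N_0[H][g]$. By $(**)$, every element of $N_0[H][g]$ has the form $j(f)(j[\alpha])$, where $\alpha<\theta$ and $f\in U'$ has domain $\mathcal{P}_\kappa(\alpha)^V$. In $U'$ this domain has size at most $\kappa$, and the rest of the iteration is $\kappa^+$-closed. By (F2), $j$ extends to an elementary embedding
\[i:V[G]\to N^*,\qquad N_0[H]\subseteq N^*\subseteq V[G][H].\]
It has critical point $\kappa$, and $i(\kappa)=\theta$. Every element of $N^*$ is again of the form $i(f)(j[\alpha])$, now with $f\in V[G]$. Composing $f$ with a map from $\kappa$ onto its domain, we can write the element as $i(f')(a)$ with $\dom(f')=\kappa$ and $a<\theta$.

Finally, $\R_n$ is $\theta$-$c.c.$ in $V[G]$ by Lemma \ref{chain}, and hence also in $U'$. By (F3), applied over $U'$, every ${<}\theta$-sequence of ordinals in $V[G][H]$ lies in $U'[H]=U[H]$, and therefore in $N_0[H]\subseteq N^*$. So $N^*$ is closed under ${<}\theta$-sequences in $V[G][H]$.
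\end{proof}

Hence $V[G]$ is the required extension.
\end{proof}

\section{At $\aleph_\omega$ under Martin's Maximum}

\begin{theorem}\label{main}
Suppose there is a supercompact cardinal with a huge cardinal above it, and let $3\leq m<\omega$. Then there are a generic extension $W_2$ of $V$ and an inner model $W_1$ of $W_2$ such that:
\begin{enumerate}
\item[$(a)$] $W_1$ and $W_2$ both satisfy $ZFC+\MM$,
\item[$(b)$] for every $n<\omega$ they have the same functions from $\aleph_m$ to $\aleph_n$, and in particular they have the same reals,
\item[$(c)$] for every cardinal $\nu$ of $W_2$ we have $(\nu^+)^{W_1}=(\nu^+)^{W_2}$, unless in $W_2$ the cardinal $\nu$ is the successor of a singular cardinal $\rho$ with $\aleph_m\leq\cf(\rho)<\aleph_\omega$; in particular the two models have the same cardinals and cofinalities up to $\aleph_{\omega_m+1}$,
\item[$(d)$] in $W_2$ there is an increasing sequence $\langle c_n:n<\omega\rangle\in\prod_{n<\omega}\aleph_{m+n+1}$ which eventually dominates every member of this product that belongs to $W_1$,
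\item[$(e)$] every set in $W_1$ of size less than $\aleph_\omega$ contains only finitely many of the $c_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\delta$ be the supercompact cardinal and let $\mu=\delta^{+(m-2)}$. The huge cardinal provides a sequence $\langle\kappa_n:n<\omega\rangle$ as in Theorem \ref{prepare}, and this is all we use of it.\footnote{Let $j:V\to N$ witness that $\kappa$ is huge, and let $\mathcal U$ be the derived normal measure on $\kappa$. In $N$, $\kappa$ is almost huge with target $j(\kappa)$. So $\mathcal U$-almost every $\alpha$ is almost huge with target $\kappa$. For each such $\alpha$ the same holds in $N$, so $\alpha$ is almost huge with target $\beta$ for $\mathcal U$-almost every $\beta$. Now choose the $\kappa_n$ one after another.}
Let $V_0$ be the extension given by Theorem \ref{prepare}. Apply Theorem \ref{general} in $V_0$ to obtain $K$, the embedding $J:V_0\to M$ and the sequence $\langle c_n:n<\omega\rangle$.

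The cardinal $\delta$ is supercompact in $V_0[K]$, because $\T$ is $\delta$-directed closed. It is supercompact in $M$, because $J(\delta)=\delta$. The models $V_0$, $V_0[K]$ and $M$ have the same $V_{\delta+1}$, because $\T$ is $\delta^+$-closed and $\crit(J)>\delta$.

Fix a well-ordering $\lhd$ of $V_\delta$. The construction of a Laver function \cite{La} is a recursion over the structure $(V_\delta,\in,\lhd)$. So it produces a single function $\ell:\delta\to V_\delta$ which is a Laver function both in $M$ and in $V_0[K]$. Let $\SSS\subseteq V_\delta$ be the semiproper iteration of Foreman, Magidor and Shelah \cite{FMS} guided by $\ell$. It is defined over $(V_\delta,\in,\ell)$, so it is the same poset in the two models. Over each of them it has size $\delta$, is $\delta$-$c.c.$, preserves $\omega_1$, and forces $\delta=\aleph_2$ and $\MM$. Let $s$ be $\SSS$-generic over $V_0[K]$, and put
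\[W_1=M[s],\qquad W_2=V_0[K][s].\]
Then $(a)$ holds. By Theorem \ref{general}(1), in both models $\mu=\aleph_m$, $\kappa_n=\aleph_{m+n}$ for $n\geq1$, and $\lambda=\sup_n\kappa_n=\aleph_\omega$.

Since $|\SSS|<\mu$, an $\SSS$-name for a function from $\mu$ to $\kappa_n$ can be coded by a function from $\mu$ to $\kappa_n$. So $(b)$ follows from Theorem \ref{general}(2).

Forcing with $\SSS$ preserves cardinals and cofinalities from $\delta$ on. So the first part of $(c)$ follows from Theorem \ref{general}(3). The least exceptional $\nu$ is $\aleph_{\omega_m+1}$, so the cardinals agree up to and including this one. In that range every uncountable regular cardinal of $W_1$ is a successor cardinal, and therefore is regular in $W_2$. Hence the cofinalities agree as well.

By the chain condition of $\SSS$, every member of $W_1\cap\prod_n\kappa_{n+1}$ is bounded pointwise by a member of $M\cap\prod_n\kappa_{n+1}$. So $(d)$ follows from Theorem \ref{general}(4).

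For $(e)$, let $Y\in W_1$ have size less than $\aleph_\omega$. The function $n\mapsto\sup(Y\cap\kappa_{n+1})$ belongs to $W_1$, and its value at $n$ is below $\kappa_{n+1}$ for all large $n$. By $(d)$, this value is below $c_n$ for all large $n$. For such $n$ we have $c_n\notin Y$.
\end{proof}

Shelah proved in $ZFC$ that $\aleph_{\omega+1}$ carries a J\'onsson algebra \cite{She}. The first part of the next corollary shows that no such algebra in $W_1$ remains J\'onsson in $W_2$, although the two models have the same cardinals far beyond $\aleph_{\omega+1}$.

The second part concerns a question of Viale, quoted in \cite{GNS}. Given two models with the same cardinals and reals, must the smaller one split the points of countable cofinality in $\kappa^+$ into $\kappa$ sets which are stationary in the larger one? Gitik, Neeman and Sinapova \cite{GNS} gave a negative answer under large cardinal assumptions on $\kappa$. We obtain the same failure at $\kappa=\aleph_\omega$, with the agreement about cardinals weakened to Theorem \ref{main}$(c)$. The use of stationary reflection in the proof follows Viale \cite{Vi}.

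\begin{corollary}
Let $W_1\subseteq W_2$ be the models constructed above.
\begin{enumerate}
\item[$(a)$] Every structure in $W_1$ with universe $\aleph_{\omega+1}$ and a countable language has, in $W_2$, a proper elementary substructure of size $\aleph_{\omega+1}$.
\item[$(b)$] Let $\langle S_\xi:\xi<\aleph_\omega\rangle\in W_1$ be a sequence of disjoint subsets of $\{\alpha<\aleph_{\omega+1}:\cf(\alpha)=\omega\}$. Then $S_{c_n}$ is nonstationary in $W_2$ for all but finitely many $n$.
\end{enumerate}
\end{corollary}
\begin{proof}
$(a)$ The structure has an $\SSS$-name in $M$, and for some $n$ this name lies in the range of $j_{n,\omega}$. Since $c_n>\delta$, this embedding extends to $j:M_n[s]\to W_1$, and the structure lies in the range of $j$. We have $J(\lambda^+)=(\lambda^+)^M=\lambda^+$, and so $j(\lambda^+)=\lambda^+$. Therefore $j[\lambda^+]$ is the universe of an elementary substructure of size $\lambda^+$. It omits $c_n$.

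$(b)$ Suppose that $S_{c_n}$ is stationary in $W_2$ for all $n$ in an infinite set $I$. By $\MM$ in $W_2$ (see \cite{FMS}), there is $\beta<\aleph_{\omega+1}$ of cofinality $\omega_1$ such that $S_{c_n}\cap\beta$ is stationary in $\beta$ for every $n\in I$. By Theorem \ref{main}$(c)$, there is a club $C\subseteq\beta$ of order type $\omega_1$ in $W_1$. The set $\{\xi:S_\xi\cap C\neq\emptyset\}$ belongs to $W_1$, has size at most $\aleph_1$, and contains $c_n$ for every $n\in I$. This contradicts Theorem \ref{main}$(e)$.
\end{proof}

\begin{remark}\label{limits}
$(a)$ The iteration $\SSS$ in fact forces $\MM^{++}$, so both models satisfy this stronger axiom.

$(b)$ The exception in Theorem \ref{main}$(c)$ cannot be dropped for our models. Let $\rho=\lambda^{+\kappa_0}$. Then $J(\rho)=(\lambda^{+\kappa_1})^M$, while $J(\rho)<\rho^{++}$ by $(*)$. So $W_1$ has at least $\aleph_{m+1}$ cardinals below $(\rho^{++})^{W_2}$, and $W_2$ has only $\aleph_m$ of them. We do not know whether the conclusion $(e)$ is possible for two models of $\MM$ which have exactly the same cardinals.
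\end{remark}

\end{document}
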